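# Testing Stable Preferences in the Presence of Noise: Exact Restrictions Across Prices and Within Subjects

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donoghue, Sprenger, Sung, and Wincelberg (2026) determine which choice and valuation shares at a single price are compatible with stable preferences and symmetric noise. We solve this problem for any finite number of prices, in the version of their model where noise acts on each person's own utility scale. Under symmetric noise alone, one explicit inequality is necessary and sufficient. If noise is also independent of preferences, the attainable set is described by a family of polygons, and no test that examines boundedly many prices at a time is complete. We also characterize within-subject data, obtaining sharp bounds on reversal rates and, when the two shocks are independent, the smallest share of subjects whose preferences must be unstable. All of these restrictions remain valid when noise is additive in money. In that case we give exact tests under the weakest and strongest assumptions, and show that the intermediate problem is NP-hard.

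## 1 Introduction

People often choose one lottery over another while placing a higher value on the lottery they rejected. Since Lichtenstein and Slovic (1971) and Grether and Plott (1979), this pattern has been read as evidence that preferences depend on how they are elicited. O'Donoghue, Sprenger, Sung, and Wincelberg (2026), henceforth OSSW, show that the inference requires care. When subjects are heterogeneous and the two tasks are differently noisy, stable preferences can produce large gaps between choices and valuations. OSSW characterize these gaps under three nested sets of assumptions, and find that most existing experiments cannot reject stability on this basis.

Their characterizations concern two numbers: the shares favoring a sure amount, or *price*, in each task. Experiments often deliver much more. McGranaghan et al. (2024, 2026), for example, compare each lottery with four or six prices and observe both tasks for every subject. For such data, OSSW offer additional predictions under symmetric preferences and estimates under normality, but no characterization. We ask what stable preferences imply for the data as a whole, and we answer with three groups of results.

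The first group extends each of the three characterizations to any number of prices. With symmetric noise alone, the complete test is a single inequality (Proposition 1). When noise is also independent of preferences, the two parallelograms of OSSW become the simplest members of an infinite family of polygons (Proposition 2). Some such complexity is unavoidable: for every $n\ge2$, there are data at $n$ prices that reject the model although any $n-1$ of the prices fit it (Proposition 3). When preferences are symmetric as well, the test is a sign condition on each pair of prices (Proposition 4).

The second group concerns linked responses. When the two shocks are symmetric and independent of each other, we characterize the joint distribution of choices and valuations at any number of prices, with no assumption on the distribution of preferences (Proposition 5). At one price, we characterize the full table of reversals under all three sets of assumptions, with or without independent shocks (Proposition 6). The sets of OSSW are projections of these sets.

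The third group concerns the special case in which noise is additive in money. We obtain exact tests under the weakest and the strongest assumptions (Proposition 7). Under the intermediate assumptions, no efficient exact test exists unless P = NP (Proposition 8).

The new restrictions have force. Two prices can each pass the most demanding of the three one-price tests while jointly contradicting the weakest assumptions.

Section 2 reviews earlier results, Section 3 develops the theory, Section 4 gives examples, and Section 5 discusses what remains open. Proofs are in the Appendix.

## 2 Prior Results on Choices versus Valuations

### 2.1 Attainable Sets at One Price

Let $a$ be the share of subjects who choose a price $y$ over a lottery $X$, and let $b$ be the share whose valuation of $X$ is at most $y$. Define $S_X=[0,\frac12]^2$, $S_y=[\frac12,1]^2$, and the parallelograms

$$\mathcal C=\{(a,b)\in[0,1]^2: 0\le 2a-b\le 1\},\qquad \mathcal V=\{(a,b)\in[0,1]^2: 0\le 2b-a\le 1\}.$$

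Propositions 1–3 of OSSW identify the pairs $(a,b)$ attainable under stable preferences:

- With symmetric noise, they are those with $|a-b|\le\frac12$.
- If noise is also independent of preferences, they form $\mathcal C\cup\mathcal V$.
- If preferences are also symmetric, they form $S_X\cup S_y$.

We know of no later extension of these results. We take from OSSW the model, the observation that individual behavior lies on a symmetric increasing curve, and the use of noise distributions with flat pieces in constructions.

### 2.2 Related Work

McGranaghan et al. (2024) study how differential noise distorts paired choices, and propose a sign test for paired valuations. Echenique and Tserenjigmid (2026) show that this test can fail when shocks are arbitrarily correlated. Proposition 5 embeds a sign test in a complete family of inequalities. Loomes and Pogrebna (2017) address noise in preference reversals using repeated observations of each subject, which our tests do not require.

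Several of our tools come from elsewhere. Si (2026) tests heterogeneous stochastic choice by taking convex hulls of unions of polytopes, as we do in Proposition 7. Inequalities of the type in Proposition 5 are familiar from Artstein (1983) and Galichon and Henry (2011). With independent shocks and $(a,b)\in S_X\cup S_y$, the inequality in Proposition 6 is the nonnegative covariance property of monotone latent variable models (Holland and Rosenbaum, 1986). Finally, Bausch and Cubitt (2016) prove that decomposing a distribution into independent summands is NP-hard. Proposition 8 follows their strategy of encoding a subset problem in the factors of a generating polynomial.

## 3 Theoretical Analysis of Choices versus Valuations

Fix a lottery $X$ and prices $y_1<\dots<y_n$. Individual $i$ has a strictly increasing function $Z_i(y)$ that measures her preference for $y$ over $X$. In task $t\in\{c,v\}$, for choice or valuation, she favors $y$ when $\varepsilon_{ti}\le Z_i(y)$. The shock $\varepsilon_{ti}$ has CDF $F_{ti}$, which does not depend on the price.

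This is the general model in Appendix C of OSSW, applied to several prices. For instance, $Z_i(y)$ may be a difference in expected utility. The model in their main text is the special case $Z_i(y)=y-y_i^*$, which we call the *money model*. The two coincide at one price, and every restriction derived for the general model also holds in the money model.

The notation already reflects the null hypothesis, which we maintain unless stated otherwise.

**Assumption 0 (stable preferences).** Each individual uses the same $Z_i$ in both tasks.

**Assumption 1 (symmetric noises).** Each $F_{ti}$ is continuous and satisfies $F_{ti}(-z)=1-F_{ti}(z)$.

Let $a_j$ and $b_j$ be the probabilities of favoring $y_j$ in the choice and valuation tasks, and write $x_j=(a_j,b_j)$.

**Definition 1.** A *profile* is a sequence $(x_1,\dots,x_n)$ in $[0,1]^2$. It is *monotone* if $x_1\le\dots\le x_n$ coordinatewise. It is *attainable* under given assumptions if some population satisfying them generates it.

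Every attainable profile is monotone.

### 3.1 Individual Behavior

Write $\bar x=(1,1)-x$ for the reflection of a point $x$. A *symmetric chain* is a subset of $[0,1]^2$ that is closed under reflection and in which any two points are ordered coordinatewise. Two statistics measure how far a profile extends beyond $\mathcal C$ and $\mathcal V$:

$$e_C=\max_j\,\max\{0,\ b_j-2a_j,\ 2a_j-b_j-1\},\qquad e_V=\max_j\,\max\{0,\ a_j-2b_j,\ 2b_j-a_j-1\}.$$

**Lemma 1.** *Under Assumption 1:*

1. *A monotone profile can be generated by a single individual if and only if it lies in a symmetric chain, or equivalently,*
$$(a_j+a_l-1)(b_j+b_l-1)\ge0\quad\text{for all } j,l. \tag{1}$$
2. *If a profile lies in the convex hull of a symmetric chain, then*
$$\min\{e_C+2e_V,\ e_V+2e_C\}\le\tfrac12. \tag{2}$$

The case $j=l$ of (1) is the individual condition in OSSW. The other cases arise because symmetry ties behavior above indifference to behavior below it.

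### 3.2 Aggregate Behavior

We begin with arbitrary heterogeneity in both preferences and noise. Say that an individual has *noisier choices* if $F_{vi}(z)\ge F_{ci}(z)$ for all $z>0$, and *noisier valuations* if the reverse inequality holds.

**Proposition 1.** *Under Assumption 1:*

1. *A monotone profile is attainable if and only if*
$$e_C+e_V\le\tfrac12.$$
2. *A monotone profile can be generated by a population in which a share $\lambda$ has noisier choices and the rest have noisier valuations if and only if $2e_V\le\lambda\le1-2e_C$.*

To see the logic, note that a person with noisier valuations always stays in $\mathcal V$, and nobody has $e_V$ above $\frac12$. An aggregate excess of $e_V$ therefore requires a share of at least $2e_V$ with noisier choices. Likewise, $e_C$ requires a share of at least $2e_C$ with noisier valuations. These shares must fit in one population, even when they are revealed at different prices. The proposition says that there is no other obstruction. For $n=1$ the condition reduces to $|a-b|\le\frac12$.

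We next require everyone to face the same noise.

**Assumption 2 (preferences independent of noise).** The joint distribution of $(\varepsilon_{ci},\varepsilon_{vi})$ is the same for all individuals.

**Definition 2.** A *staircase* with $m$ steps is a sequence $k_0=(0,0),k_1,\dots,k_m=(1,1)$ such that $k_{m-s}=\bar k_s$ for all $s$, and the steps $k_s-k_{s-1}$ are alternately positive multiples of the two coordinate vectors. Its *band* is

$$\bigcup_{s=1}^{m-1}\operatorname{conv}\{k_{s-1},k_s,k_{s+1}\}.$$

Symmetry forces $m$ to be odd. There are two staircases with three steps, and their bands are $\mathcal C$ and $\mathcal V$.

**Proposition 2.** *Under Assumptions 1 and 2, the following are equivalent for a monotone profile:*

1. *It is attainable.*
2. *It lies in the convex hull of one symmetric chain.*
3. *It lies in the band of one staircase with at most $6n+3$ steps.*

*Every attainable profile satisfies (2). For $n\ge2$, every nonnegative pair $(e_C,e_V)$ satisfying (2) arises from an attainable profile.*

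The substance is in sufficiency. Each point in the convex hull of a chain is generated by some distribution of preferences, but these distributions must fit together so that every person's preference for $y$ rises with $y$. We show that the chain can be replaced by a staircase whose band is convex. Within a band, the distributions can always be chosen consistently.

Proposition 1 involves at most two prices at a time. One might hope for a similar test under Assumption 2. There is none.

**Proposition 3.** *For every $n\ge2$, there is a monotone profile at $n$ prices that is not attainable under Assumptions 1 and 2, but becomes attainable when any one price is removed. It can be chosen with $a_j>b_j$ for all $j$.*

The third set of assumptions restricts preferences. We keep the shape of heterogeneity fixed across prices, as it automatically is in the money model.

**Assumption 3 (symmetric preferences).** $Z_i(y_j)=\Delta_j-\eta_i$, where the distribution of $\eta_i$ is continuous and symmetric about zero.

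**Proposition 4.** *Under Assumptions 1–3, a monotone profile is attainable if and only if it satisfies (1).*

As at one price, such a population is indistinguishable from a single individual.

### 3.3 Leveraging Linked Data

Let $T_{ti}=\#\{j:Z_i(y_j)<\varepsilon_{ti}\}$ be the number of prices that individual $i$ would reject in task $t$. Let $\pi$ be the population distribution of $(T_{ci},T_{vi})$ on the *cells* $\{0,\dots,n\}^2$.

Suppose each subject gives a valuation and makes one choice at a randomly assigned price. The experiment then identifies $\mathbb P(T_c<j,\,T_v=l)$ for all $j$ and $l$. It therefore identifies $\pi$, and reveals nothing further about these prices. We use one of the assumptions that OSSW impose on linked data (their Assumption 6).

**Assumption 4 (independent noises).** For each individual, $\varepsilon_{ci}$ and $\varepsilon_{vi}$ are independent.

Call two cells $(h,l)$ and $(h',l')$ *opposed* if $l=l'$ lies weakly between $h$ and $h'$, or if $h=h'$ lies weakly between $l$ and $l'$. For a set $S$ of cells, let $\Gamma(S)$ be the set of cells opposed to some member of $S$. Define

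$$\delta(\pi)=\max_S\{\pi(S)-\pi(\Gamma(S))\},$$

where $S$ may be empty.

**Proposition 5.** *Under Assumptions 1 and 4, $\pi$ is attainable if and only if $\pi(S)\le\pi(\Gamma(S))$ for every $S$. More generally, if individuals may use different functions $Z_i$ in the two tasks, then the smallest share who do so in a population generating $\pi$ is $\delta(\pi)$.*

The idea is to reverse the sign of whichever shock is larger in absolute value. This leaves the distribution of the shocks unchanged and moves the response to an opposed cell. Taking $S=\{(h,l):h<l\}$ gives the sign test $\mathbb P(T_c<T_v)\le\frac12$. A single maximum-flow computation checks all the inequalities and yields $\delta(\pi)$.

At one price, we can treat every set of assumptions. Let $r_1$ be the share who favor $y$ in choice and $X$ in valuation, and let $r_2$ be the share with the opposite reversal, so that $a-b=r_1-r_2$. Put $p=2a-1$ and $q=2b-1$, and define

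$$d=\begin{cases}\min\{|p|,|q|\}&\text{if } pq<0,\\ 0&\text{otherwise,}\end{cases}\qquad R=\begin{cases}r_1+r_2&\text{if Assumption 4 is imposed,}\\ \max\{r_1,r_2\}&\text{if it is not.}\end{cases}$$

**Proposition 6.** *Let $n=1$. With or without Assumption 4, a table of joint responses is attainable:*

1. *under Assumption 1, if and only if $R\le\frac12$;*
2. *under Assumptions 1 and 2, if and only if $R\le\frac12$ and*
$$(1-2R)(1-2d)\ge|pq|; \tag{3}$$
3. *under Assumptions 1–3, if and only if $1-2R\ge pq\ge0$.*

Inequality (3) also explains the shape of $\mathcal C\cup\mathcal V$. Suppose $pq<0$, and let $M=\max\{|p|,|q|\}$. Every table has $R\ge|a-b|=(M+d)/2$, and

$$(1-M-d)(1-2d)-Md=(1-d)(1-M-2d).$$

So (3) implies $M+2d\le1$, which is exactly the condition $(a,b)\in\mathcal C\cup\mathcal V$. The one-price test of OSSW is thus (3) evaluated at the smallest reversal rate that the two shares permit.

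### 3.4 Noise Measured in Money

In the money model, the spacing of prices carries information. Call $\theta$ a *center* of a profile if it differs from every midpoint $(y_j+y_l)/2$ and, for all $j$ and $l$ (including $j=l$),

$$(y_j+y_l-2\theta)(a_j+a_l-1)\ge0,\qquad (y_j+y_l-2\theta)(b_j+b_l-1)\ge0. \tag{4}$$

**Proposition 7.** *In the money model:*

1. *Under Assumptions 1–3, the attainable profiles are the monotone profiles that have a center.*
2. *Under Assumption 1, the attainable set is the convex hull of the set in part 1. Membership is decided by a linear program of size polynomial in $n$.*
3. *For $n\le2$, these sets coincide with those of Propositions 4 and 1, respectively.*

The intermediate case is different.

**Proposition 8.** *In the money model under Assumptions 1 and 2, deciding whether a rational profile is attainable is NP-hard, even when prices are equally spaced.*

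Here the two response distributions must have a common convolution factor with symmetric cofactors. Finding one can require a search over exponentially many factorizations.

## 4 Numerical Application

Table 1 collects the tests for the general model. The examples that follow are hypothetical population shares.

**Table 1: Exact Tests of Stable Preferences**

| Assumptions | Monotone profile, $n$ prices | Linked table, one price |
|---|---|---|
| 1 | $e_C+e_V\le\frac12$ | $R\le\frac12$ |
| 1–2 | Contained in one band | $R\le\frac12$ and (3) |
| 1–3 | Condition (1) | $1-2R\ge pq\ge0$ |

*Note:* For linked data at $n$ prices under Assumptions 1 and 4, the exact test is $\delta(\pi)=0$.

**Example 1 (two prices).** Every point below lies in $S_X\cup S_y$, so it passes all three one-price tests.

- The profile $(0.45,0.05),(0.95,0.55)$ has $e_C=e_V=0.35$. It is unattainable even under Assumption 1 alone.
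- The profile $(0.40,0.10),(0.90,0.60)$ has $e_C=e_V=0.2$. It is attainable under Assumption 1. It violates (2), so it is unattainable once Assumption 2 is added.
- The profile $(0.40,0.30),(0.70,0.60)$ lies in $\mathcal C$, so it is attainable under Assumptions 1 and 2. It violates (1), so it is unattainable once Assumption 3 is added.

**Example 2 (reversal rates).** Let $r_1=0.39$ and $r_2=0.09$, with $0.26$ in each consistent cell. Then $(a,b)=(0.65,0.35)$ lies in $\mathcal C$. But (3) requires $R\le0.3875$, so Assumptions 0–2 are rejected whatever the dependence between the shocks.

**Example 3 (linked data at three prices).** Let $\pi$ put mass $\frac12$ on each of $(0,1)$ and $(3,2)$. The profile satisfies (1), the sign test holds in both directions, and each of the three one-price tables passes every test in Proposition 6. Yet neither cell is opposed to itself or to the other, so $\delta(\pi)=1$. Under Assumptions 1 and 4, every subject must have unstable preferences.

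## 5 Discussion

The small number of rejections at a single price need not mean that nonparametric tests of stability are weak. The same assumptions impose further restrictions across prices and within subjects, and existing designs already collect the data needed to check them. Proposition 5 also measures the extent of instability without assuming that preferences are normal or symmetric. As in OSSW, a rejection may reflect a failure of the ancillary assumptions, which here include that choice noise does not vary with the price.

Several questions remain. We have not characterized linked data at several prices under Assumption 2, or without Assumption 4. Proposition 2 reduces attainability to a finite-dimensional search, but we do not know whether that search can be done in polynomial time. In the money model with several prices, we have shown only that the conditions in Propositions 2 and 5 are necessary. The reduction behind Proposition 8 uses probabilities specified to high precision, so it does not exclude good approximate tests. Finally, our results concern population shares. We have not developed sampling theory for them or reanalyzed experimental data.

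## Appendix A: Proofs

In constructions we specify $Z_i$ only at the prices. Any strictly increasing sequence of values extends to a strictly increasing function. We also use the standard fact that the mean of a bounded random vector lies in the convex hull of its range.

### A.1 Proof of Lemma 1

We first record a construction. Let $k_0<\dots<k_m$ be a finite symmetric chain with $k_0=(0,0)$ and $k_m=(1,1)$, so that $k_{m-s}=\bar k_s$. Set

$$(F_c(z),F_v(z))=k_s\quad\text{whenever } |z-(s-m/2)|\le\tfrac14. \tag{A.1}$$

Interpolate linearly between these intervals and extend by constants beyond them. Both functions are continuous symmetric CDFs. Given indices $s_1\le\dots\le s_n$, set

$$Z(y_j)=s_j-\frac m2+\frac{j}{8n}. \tag{A.2}$$

These values are strictly increasing and generate the profile $(k_{s_1},\dots,k_{s_n})$. The profile is unchanged if $Z$ is shifted by at most $\frac18$.

*Part 1.* An individual's profile lies in $\{(F_c(z),F_v(z)):z\in\mathbb R\}$, which is a symmetric chain. Conversely, suppose a monotone profile lies in a symmetric chain. Its points, their reflections, $(0,0)$, and $(1,1)$ form a finite symmetric chain, and the construction applies. Condition (1) says exactly that $x_j$ and $\bar x_l$ are ordered for all $j$ and $l$.

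*Part 2.* By Carathéodory's theorem we may take the chain to be finite. The expressions defining $e_C$ and $e_V$ are convex, so it suffices to prove (2) for the points of the chain itself. Each point is ordered relative to its reflection, and hence lies in $S_X\cup S_y$. Both expressions are invariant under reflection, so we need only consider points in $S_y$.

On $S_y$, we have $e_C=\max(2a-b-1)^+\le\frac12$ and $e_V=\max(2b-a-1)^+\le\frac12$. This proves (2) if either is zero. Otherwise there are chain points $(a,b)$ and $(a',b')$ in $S_y$ with $2a-b=1+e_C$ and $2b'-a'=1+e_V$. Hence

$$a\ge\tfrac34+\tfrac{e_C}{2},\qquad b\le1-e_C,\qquad b'\ge\tfrac34+\tfrac{e_V}{2},\qquad a'\le1-e_V.$$

Since the points are ordered, either $a\le a'$ or $b'\le b$. The first gives $e_C+2e_V\le\frac12$, and the second gives $e_V+2e_C\le\frac12$. ∎

### A.2 Proof of Proposition 1

*Necessity.* By Lemma 1, every individual satisfies $e_C+e_V\le\frac12$. Both statistics are convex functions of the profile, so the aggregate satisfies the same inequality.

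For part 2, a person with noisier choices has $\frac12\le a\le b$ or $b\le a\le\frac12$ at each price, and so has $e_C=0$. Similarly, a person with noisier valuations has $e_V=0$. Convexity then gives $e_V\le\lambda/2$ and $e_C\le(1-\lambda)/2$.

*Sufficiency.* The interval $[2e_V,1-2e_C]$ is nonempty exactly when $e_C+e_V\le\frac12$, so it suffices to treat part 2. Fix $\lambda$ in this interval, and write $\lambda'=1-\lambda$ and $[z]_h=\min\{\max\{z,0\},h\}$. Split each point $(a,b)$ of the profile as follows:

$$a^V=[a-\lambda/2]_{\lambda'},\qquad a^C=a-a^V,\qquad b^C=[b-\lambda'/2]_{\lambda},\qquad b^V=b-b^C.$$

Each of the four quantities is nondecreasing in the price. Moreover, $a^C,b^C\in[0,\lambda]$ and $a^V,b^V\in[0,\lambda']$.

We claim that $b^C\le2a^C$. If $a\ge\lambda/2$, then $2a^C\ge\lambda\ge b^C$. If $a<\lambda/2$, then $a^C=a$, and the claim follows from $b-\lambda'/2\le b-e_C\le2a$.

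Reflecting $(a,b)$ replaces $(a^C,b^C)$ by $(\lambda-a^C,\lambda-b^C)$. The same argument therefore gives $2a^C-b^C\le\lambda$. Thus $(a^C,b^C)\in\lambda\mathcal C$. Exchanging the tasks and using $e_V\le\lambda/2$ gives $(a^V,b^V)\in\lambda'\mathcal V$.

The profile is therefore a mixture, with weights $\lambda$ and $\lambda'$, of a monotone profile in $\mathcal C$ and a monotone profile in $\mathcal V$. We omit a component if its weight is zero. Step 1 of Section A.3, which does not use the present proposition, generates each component from its three-step staircase. For $\mathcal C$ that staircase is $(0,0),(\frac12,0),(\frac12,1),(1,1)$, for which (A.1) gives noisier choices. For $\mathcal V$ it gives noisier valuations. ∎

### A.3 Proof of Proposition 2

Under Assumption 2, each $x_j$ is an average of points on the common symmetric chain $\{(F_c(z),F_v(z)):z\in\mathbb R\}$. So statement 1 implies statement 2.

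*Step 1: statement 3 implies statement 1.* Fix a staircase. For a point $x=(a,b)$, define $\phi_s(x)\in[0,1]$ as follows. If step $s$ is horizontal and runs from first coordinate $\alpha$ to $\alpha'$, let

$$\phi_s(x)=\left[\frac{a-\alpha}{\alpha'-\alpha}\right]_1,$$

with the truncation notation of Section A.2. For a vertical step, use $b$ and the second coordinates. Each $\phi_s$ is nondecreasing in $x$, and

$$x=\sum_{s=1}^m\phi_s(x)(k_s-k_{s-1}).$$

A point of the triangle $\operatorname{conv}\{k_{s-1},k_s,k_{s+1}\}$ has the form $k_{s-1}+\sigma(k_s-k_{s-1})+\tau(k_{s+1}-k_s)$ with $1\ge\sigma\ge\tau\ge0$. For such a point,

$$(\phi_1,\dots,\phi_m)=(1,\dots,1,\sigma,\tau,0,\dots,0).$$

Hence $\phi_1\ge\dots\ge\phi_m$ throughout the band.

Let $\xi$ be uniform on $(0,1)$, and put $s_j(\xi)=\#\{s:\phi_s(x_j)\ge\xi\}$. These indices are nondecreasing in $j$ because the profile is monotone. Also $\mathbb P(s_j\ge s)=\phi_s(x_j)$, so $\mathbb E[k_{s_j}]=x_j$. Give everyone independent shocks with the CDFs (A.1), and give individual $\xi$ the preferences (A.2). This population generates the profile.

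*Step 2: statement 2 implies that some staircase with at most $6n+3$ steps contains the profile in its convex hull.* By Carathéodory's theorem, the profile lies in the hull of at most $3n$ points of the chain. Reflect those in $S_X$ into $S_y$, and list the results in increasing order between $(\frac12,\frac12)$ and $(1,1)$. This leaves at most $3n+1$ gaps.

Cross each gap with one horizontal and one vertical segment, reversing their order from one gap to the next. After merging consecutive parallel segments, at most $3n+2$ remain. Adjoin the reflected path and merge the two central segments. The result is a staircase with at most $6n+3$ steps whose path passes through all the selected chain points.

*Step 3: a shortest such staircase has all its corners extreme.* Among staircases whose convex hull contains the profile, take one with the fewest steps. Let $\Pi$ be its hull. We claim that every $k_s$ is a vertex of $\Pi$. This is clear for $k_0$ and $k_m$, and for all corners when $m=3$.

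Suppose that $m\ge5$ and that $k_s$ is not a vertex. By symmetry $k_{m-s}$ is not a vertex either, so we may assume $1\le s\le(m-1)/2$.

- If $s\le(m-3)/2$, exchange steps $s$ and $s+1$, and also exchange their mirror images. The old step $s$ is now adjacent to the parallel step $s+2$, and the two merge.
- If $s=(m-1)/2$, the three central steps are vectors $g,h,g$. Replace them by $h/2,\,2g,\,h/2$. The outer two merge with their neighbors.

In both cases we obtain a staircase with fewer steps whose path passes through every old corner other than $k_s$ and $k_{m-s}$. Its hull contains all vertices of $\Pi$, and hence the profile. This contradicts minimality.

*Step 4: the band of this staircase is $\Pi$.* Consider a corner that is entered horizontally and left vertically. Being a vertex, it uniquely maximizes some linear function on $\Pi$. Comparison with its two neighbors shows that the function is $\alpha a-\beta b$ with $\alpha,\beta>0$. Comparison with $k_0$ and $k_m$ shows that the maximum exceeds $\max\{0,\alpha-\beta\}$, which is impossible at a point with $a\le b$. So this corner lies strictly below the diagonal. Likewise, corners of the other kind lie strictly above it.

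Thus the odd and even interior corners lie on opposite boundary arcs from $k_0$ to $k_m$. The function $a+b$ is monotone along each arc and strictly increasing in the index of the corner. The cyclic order of the vertices is therefore

$$k_0,k_1,k_3,\dots,k_{m-2},k_m,k_{m-1},\dots,k_4,k_2.$$

Cutting off $k_0$, then $k_1$, then $k_2$, and so on divides $\Pi$ into exactly the triangles of the band. This proves statement 3.

*The final claims.* Inequality (2) follows from Lemma 1. For sharpness, suppose $e_C+2e_V\le\frac12$; the other case is symmetric. The points $(\frac34+\frac{e_C}2,\frac12)$ and $(1-e_V,1)$ are ordered, lie in $S_y$, and have the prescribed statistics. By Lemma 1 a single individual generates them. For $n>2$, repeat a point. ∎

### A.4 Proof of Proposition 3

Let $\epsilon=2^{-n-2}$ and $\ell_j=2^{j-1}$. Put $d_j=\sum_{l<j}\ell_l$ for $j<n$, and $d_n=\sum_{l<n}\ell_l-1$. The sequence $d_j$ is nondecreasing. Define

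$$B_j=\tfrac12\epsilon^{d_j},\qquad z_j=\begin{cases}(B_j,\ \epsilon^{\ell_j}B_j)&j\text{ odd},\\ (\epsilon^{\ell_j}B_j,\ B_j)&j\text{ even}.\end{cases}$$

The points $z_j$ with $j$ odd form a chain in $S_X$. The points $\bar z_j$ with $j$ even form a chain in $S_y$. Listed in increasing order, these $n$ points form a monotone profile with $a>b$ throughout.

The hull of a symmetric chain is invariant under reflection. By Proposition 2, a subcollection of the profile is therefore attainable exactly when the corresponding $z_j$ lie in one such hull.

*The full profile is not attainable.* Suppose all $z_j$ lie in the hull of a symmetric chain $K$. For fixed $j$, write a generic point as $(B,D)$ if $j$ is odd and as $(D,B)$ if $j$ is even. The affine function

$$B-\tfrac12B_j-\tfrac12\epsilon^{-\ell_j}D$$

vanishes at $z_j$, so it is nonnegative at some point of $K$. Call that point's coordinates $B_j'$ and $D_j'$. They satisfy

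$$B_j'\ge\tfrac14\epsilon^{d_j},\qquad D_j'\le2\epsilon^{\ell_j}B_j'.$$

The points selected for $j$ and $j+1$ are ordered, and their coordinates are labeled in opposite ways. Hence $B_j'\le D_{j+1}'$ or $B_{j+1}'\le D_j'$.

The first alternative gives $\frac14\epsilon^{d_j}\le2\epsilon^{\ell_{j+1}}$. This is false, because $\ell_{j+1}\ge d_j+1$ and $\epsilon<\frac18$. So $B_{j+1}'\le2\epsilon^{\ell_j}B_j'$ for every $j<n$. Iterating,

$$\tfrac14\epsilon^{d_n}\le B_n'\le2^{n-1}\epsilon^{d_n+1}.$$

This implies $\epsilon\ge2^{-n-1}$, a contradiction.

*Removing any point restores attainability.* Remove $z_{j_0}$. For each remaining $j$, let $\sigma_j=\sum_{l<j,\ l\ne j_0}\ell_l$. Then $\sigma_j\le d_j$; for $j=n$ this uses $\ell_{j_0}\ge1$.

The point $z_j'=\epsilon^{\sigma_j-d_j}z_j$ has larger coordinate $\frac12\epsilon^{\sigma_j}$ and smaller coordinate $\frac12\epsilon^{\sigma_j+\ell_j}$. The latter equals the larger coordinate of the next remaining point. So the $z_j'$ form a chain in $S_X$. Adding $(0,0)$ and all reflections gives a symmetric chain. Each remaining $z_j$ lies on the segment from $(0,0)$ to $z_j'$, and hence in the hull of this chain. ∎

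### A.5 Proof of Proposition 4

Under Assumptions 1–3, $a_j=\mathbb P(\varepsilon_c+\eta\le\Delta_j)$ and $b_j=\mathbb P(\varepsilon_v+\eta\le\Delta_j)$. Each sum has independent, continuous, symmetric terms, and so is continuous and symmetric. Lemma 1 then gives (1).

Conversely, if (1) holds, generate the profile by (A.1) and (A.2). Let $\Delta_j$ be the value in (A.2), and let $\eta$ be uniform on $[-\frac18,\frac18]$. Every individual then has the given profile. ∎

### A.6 Proof of Proposition 5

*Lower bound.* Fix an individual with stable preferences. Consider the map that reverses the sign of $\varepsilon_c$ when $|\varepsilon_c|\ge|\varepsilon_v|$, and reverses the sign of $\varepsilon_v$ otherwise. By Assumptions 1 and 4, it preserves the joint distribution of the shocks.

The unchanged shock lies weakly between the old and new values of the changed one. Since $T_c$ and $T_v$ are the same nondecreasing function of their respective shocks, the old and new cells are opposed. So this individual's response falls in $\Gamma(S)$ at least as often as in $S$.

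An individual with unstable preferences contributes at most one to the difference between these probabilities. Averaging, the unstable share is at least $\pi(S)-\pi(\Gamma(S))$ for every $S$.

*Opposed pairs are attainable.* Take cells $(h,l)$ and $(h',l)$ with $h\le l\le h'$; the other case is symmetric. Let $\varepsilon_v$ be uniform on $[-1,1]$, and let $\varepsilon_c$ be independent and uniform on $[-3.5,-2.5]\cup[2.5,3.5]$. Set

$$Z(y_j)=\frac{j}{8n}+\begin{cases}-4&j\le h,\\ -2&h<j\le l,\\ 2&l<j\le h',\\ 4&j>h'.\end{cases}$$

Then $T_v=l$ always, while $T_c$ is $h$ or $h'$ according to the sign of $\varepsilon_c$. This stable individual puts mass $\frac12$ on each cell of the pair.

*The bound is attained.* Form a network with two copies of the set of cells. Join the source to each left cell $\omega$ with capacity $\pi(\omega)$. Join each right cell $\omega'$ to the sink with capacity $\pi(\omega')$. Join left cells to opposed right cells with infinite capacity.

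The minimum cut has capacity $\min_S\{1-\pi(S)+\pi(\Gamma(S))\}=1-\delta(\pi)$. By the max-flow min-cut theorem (Ford and Fulkerson, 1956), there is a flow $\psi$ with this value.

For each opposed pair $(\omega,\omega')$, include a mass $\psi(\omega,\omega')$ of the stable individuals just constructed. Their total mass is $1-\delta(\pi)$. They place on a cell $\omega$ the mass

$$\tfrac12\sum_{\omega'}\psi(\omega,\omega')+\tfrac12\sum_{\omega'}\psi(\omega',\omega)\le\pi(\omega).$$

The remaining mass $\delta(\pi)$ can be assigned to individuals who use a separate $Z$ in each task. With small independent symmetric shocks, such an individual can produce any cell with certainty. ∎

### A.7 Proof of Proposition 6

*Necessity.* For an individual with $Z_i(y_1)=Z$, let $u=2F_{ci}(Z)-1$ and $w=2F_{vi}(Z)-1$. Then $uw\ge0$. Under Assumption 4, her total reversal probability is $(1-uw)/2$. Without it, her probability of the first kind of reversal is at most

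$$\tfrac12\min\{1+u,\ 1-w\}\le\tfrac12\left(1-\min\{|u|,|w|\}\right)\le\tfrac12(1-uw),$$

and the same bound holds for the second kind. In either case,

$$1-2R\ge\kappa:=\mathbb E[uw]\ge0. \tag{A.3}$$

This proves necessity in part 1.

Now add Assumption 2. For $r\ge0$, define

$$f(r)=\mathbb P(Z>r)-\mathbb P(Z<-r),\qquad g(r)=\mathbb P(|Z|>r).$$

Then $|f|\le g\le1$ and $|f(r)-f(s)|\le|g(r)-g(s)|$. Let $\rho_c$ and $\rho_v$ be auxiliary variables distributed as $|\varepsilon_c|$ and $|\varepsilon_v|$, independent of each other and of $Z$. Since $2F_t(z)-1=\operatorname{sgn}(z)\,\mathbb P(\rho_t<|z|)$,

$$p=\mathbb E f(\rho_c),\qquad q=\mathbb E f(\rho_v),\qquad \kappa=\mathbb E\min\{g(\rho_c),g(\rho_v)\}.$$

Let $L=\sup|f|$. For all $r$ and $s$, we have $L\min\{g(r),g(s)\}\ge|f(r)|\,|f(s)|$. Taking expectations gives $L\kappa\ge|pq|$.

We claim that $L\le1-2d$. This is clear if $d=0$. If $d>0$, then $f$ takes both a value at least $d$ and a value at most $-d$. Given any $r$ with $|f(r)|\ge d$, choose $s$ such that $f(s)$ has the opposite sign and $|f(s)|\ge d$. Then

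$$1\ge\max\{g(r),g(s)\}=|g(r)-g(s)|+\min\{g(r),g(s)\}\ge(|f(r)|+d)+d,$$

which proves the claim. Combining it with (A.3) gives (3). Under Assumption 3, Proposition 4 also gives $pq\ge0$, and hence $d=0$. This proves necessity in parts 2 and 3.

*Sufficiency in part 1.* The tables with $R\le\frac12$ form a polytope, and the attainable set is convex. So it suffices to attain the vertices.

Under Assumption 4, each vertex puts mass one on a consistent cell, or mass $\frac12$ on a consistent cell and $\frac12$ on a reversal cell. These are opposed pairs and were constructed in Section A.6. Without Assumption 4 there is one more vertex, $r_1=r_2=\frac12$. It is generated by $Z=0$ and $\varepsilon_v=-\varepsilon_c$.

*Sufficiency in parts 2 and 3.* Exchanging the tasks or the two responses if necessary, assume $p\ge|q|$. Then $r_1\ge r_2$ and $d=\max\{-q,0\}$. The hypotheses imply $d<\frac12$. Define

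$$u_0=\frac{p}{1-2d},\qquad \kappa(u)=u(1+q)-p.$$

Since $R\ge a-b=(p-q)/2$,

$$\kappa(u_0)=\frac{|pq|}{1-2d}\le1-2R\le\kappa(1). \tag{A.4}$$

As $\kappa$ is strictly increasing, $u_0\le1$. For each $u\in[u_0,1]$, choose $t\in[d,\frac12]$ with $u(1-2t)=p$, taking $t=d$ when $u=u_0$.

Give the shocks symmetric signs. Let $|\varepsilon_v|$ be uniform on $[10,11]$. Let $|\varepsilon_c|$ be uniform on $[0,1]$ with probability $u$, and uniform on $[100,101]$ otherwise. Distribute $Z$ as follows:

| Range of $Z$ | $(2F_c(Z)-1,\ 2F_v(Z)-1)$ | Share |
|---|---|---|
| $(1,10)$ | $(u,0)$ | $\mu=1-2t-q$ |
| $(11,100)$ | $(u,1)$ | $t+q$ |
| $(-100,-11)$ | $(-u,-1)$ | $t$ |

The shares are nonnegative because $1-2t\ge p\ge q$ and $t\ge d$. The two coordinates have means $p$ and $q$, and their product has mean $u(2t+q)=\kappa(u)$.

Under Assumption 4, use (A.4) to choose $u$ with $\kappa(u)=1-2R$. The resulting table has the required $a$, $b$, and $r_1+r_2$, and these determine it.

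Without Assumption 4, we must match $r_1=R$. With independent shocks, varying $u$ yields every value of $r_1$ between $a-b$, at $u=1$, and some value $r_1^0$, at $u=u_0$.

At $u=u_0$, instead set $\varepsilon_c=F_c^{-1}(\xi)$ and $\varepsilon_v=F_v^{-1}(1-\xi)$ for a uniform variable $\xi$. An individual's probability of the first reversal becomes $\min\{F_c(Z),1-F_v(Z)\}$, whose average is

$$r_1^*=\tfrac12(1-2d-q)+\tfrac12d(1-u_0)=\begin{cases}1-b&q\ge0,\\[2pt] \frac12\left(1-\dfrac{|pq|}{1-2d}\right)&q<0.\end{cases}$$

In both cases $R\le r_1^*$: trivially in the first, and by (3) in the second. Mixing this coupling with the independent one, in the same proportions for everyone, gives all values from $r_1^0$ to $r_1^*$. This proves part 2.

For part 3 we have $q\ge0$, and it remains to make $Z$ symmetric while keeping the three shares.

- If $\mu\ge q$, put mass $\mu-q$ at $9$, mass $q$ at each of $9\pm3$, and mass $t$ at each of $9\pm50$.
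- If $\mu<q$, put mass $q-\mu$ at $12$, mass $\mu$ at each of $12\pm3$, and mass $t$ at each of $12\pm50$.

Adding an independent uniform variable on $[-\frac12,\frac12]$ makes the distribution continuous without changing the shares. ∎

### A.8 Proof of Proposition 7

We first show that a single individual can generate a monotone profile if and only if it has a center.

For an individual with $y_i^*=\theta$,

$$a_j+a_l-1=F_c(y_j-\theta)-F_c(\theta-y_l).$$

This weakly has the sign of $y_j+y_l-2\theta$, and vanishes when that number is zero. The same holds for $b$. So (4) holds at $\theta$. If $\theta$ is a midpoint, (4) continues to hold after a small perturbation.

Conversely, let $\theta$ be a center. The $2n$ numbers $\pm(y_j-\theta)$ are distinct. Assign the value $a_j$ to $y_j-\theta$ and the value $1-a_j$ to $\theta-y_j$. By monotonicity and (4), this assignment is nondecreasing. It extends to a continuous symmetric CDF with bounded support that is constant near each of the $2n$ numbers. Do the same for $b$. An individual with these CDFs generates the profile whenever $y_i^*$ is sufficiently close to $\theta$.

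*Part 1.* Necessity follows as in Section A.5, because the population behaves like one individual with symmetric shocks. For sufficiency, take $y_i^*$ uniform on a small interval around the center.

*Part 2.* The attainable set is the convex hull of the individual set. The midpoints divide the line into at most $n(n+1)/2+1$ open intervals. On each interval, (4) and monotonicity define a fixed nonempty polytope $\{x:A_rx\le c_r\}$ of profiles, with $O(n^2)$ inequalities. By the standard formulation of Balas (1998), the hull of their union consists of the sums $\sum_rx^r$ with

$$A_rx^r\le\lambda_rc_r,\qquad \lambda_r\ge0,\qquad \sum_r\lambda_r=1.$$

*Part 3.* It suffices to show that, for $n\le2$, a monotone profile satisfying (1) has a center. The individual sets of the two models then coincide, and so do their convex hulls.

For $n\le2$, the midpoints are distinct, and both $a_j+a_l-1$ and $b_j+b_l-1$ are nondecreasing in the midpoint. By (1), they never have strictly opposite signs at the same midpoint. So every midpoint at which either is negative lies below every midpoint at which either is positive. Any non-midpoint separating these two groups is a center. ∎

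### A.9 Proof of Proposition 8

We reduce from Partition, which is NP-complete (Karp, 1972). Given positive integers $\nu_1,\dots,\nu_m$ with sum $2M$, the question is whether some set $I$ has $\nu(I):=\sum_{i\in I}\nu_i=M$. Put

$$\tau=M-\tfrac12,\qquad \Lambda=(3+M)\prod_i(2+\nu_i),\qquad \epsilon=\frac1{2\Lambda}.$$

With $w=z+z^{-1}$, define the Laurent polynomials

$$W_I=\prod_{i\in I}(w+\epsilon\nu_i),\qquad A=w-\epsilon\tau,\qquad D=2z+z^{-1}-\epsilon\tau.$$

Write $W$ for the product over all indices. The polynomials $A$, $D$, and $w+\epsilon\nu_i$ are positive at $z=1$. Each has two nonreal roots and is therefore irreducible in $\mathbb R[z,z^{-1}]$. The roots of $D$ have modulus $2^{-1/2}$, and the others have modulus one.

*Claim: each of $AW_I$ and $DW_I$ has nonnegative coefficients if and only if $\nu(I)\ge M$.*

Let $r=|I|$, and let $L$ denote $w$ or $2z+z^{-1}$. The coefficient of $z^{-r}$ in $(L-\epsilon\tau)W_I$ is $\epsilon(\nu(I)-\tau)$, which proves necessity. If $\nu(I)\ge M$, then $r\ge1$ and

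$$(L-\epsilon\tau)W_I=Lw^r+\epsilon w^{r-1}\big(\nu(I)L-\tau w\big)+\epsilon^2E,$$

where the coefficients of $E$ are at most $\Lambda$ in absolute value. Both coefficients of $\nu(I)L-\tau w$ are at least $\frac12$. So the first two terms together contribute at least $\epsilon/2$ at every exponent from $-r-1$ to $r+1$. Since $\epsilon^2\Lambda=\epsilon/2$, the claim follows.

*The profile.* Let $P=ADW$ and $Q=DW$. If a partition $I,J$ exists, then

$$P=(DW_I)(AW_J),\qquad Q=(DW_I)W_J, \tag{A.5}$$

and all these factors have nonnegative coefficients. So if $P$ or $Q$ has a negative coefficient, there is no partition, and we output the unattainable one-price profile $(1,0)$.

Otherwise, normalize $P$ and $Q$ to be generating functions of distributions on the integers in $[-m-2,m+2]$. Take as prices the points of $\frac1{10}+\frac15\mathbb Z$ in $[-m-3,m+3]$; a common translation makes them positive if desired. Let $a_j$ and $b_j$ be the CDFs of the two distributions at these prices. This profile can be computed in polynomial time.

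*A partition implies attainability.* Let $y^*$, $\varepsilon_c$, and $\varepsilon_v$ be independent, with generating functions proportional to $DW_I$, $AW_J$, and $W_J$. The last two are invariant under $z\mapsto z^{-1}$, so the shocks are symmetric. To make them continuous, add independent uniform variables on $[-\frac1{20},\frac1{20}]$. This changes no response at any price, and (A.5) shows that the population generates the profile.

*Attainability implies a partition.* Suppose the profile is attained, and write $\langle\cdot\rangle$ for the nearest integer. Each sum $y^*+\varepsilon_t$ lies almost surely within $\frac1{10}$ of an integer in $[-m-2,m+2]$. The generating function of $\langle y^*+\varepsilon_t\rangle$ is proportional to $P$ for $t=c$ and to $Q$ for $t=v$.

By independence, any point in the support of $y^*$ plus any point in the support of $\varepsilon_t$ lies in the support of the sum. In particular, all these supports are bounded. Fix $\theta$ in the support of $y^*$. Then $\theta+\varepsilon_t$ is within $\frac1{10}$ of an integer, and $y^*-\theta$ is within $\frac15$ of an integer. Hence

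$$\langle y^*+\varepsilon_t\rangle=\langle y^*-\theta\rangle+\langle\theta+\varepsilon_t\rangle.$$

Let $H$ and $G_t$ be the generating functions of the two independent terms on the right. Then $HG_c\propto ADW$ and $HG_v\propto DW$.

The integer $\langle\theta+\varepsilon_v\rangle+\langle\theta-\varepsilon_v\rangle$ is within $\frac15$ of $2\theta$, and is therefore constant. By symmetry of $\varepsilon_v$, it follows that $G_v(z)$ is a power of $z$ times $G_v(1/z)$. So the roots of $G_v$ are closed under inversion. Since $DW$ has no root of modulus $2^{1/2}$, the factor $D$ cannot divide $G_v$.

Unique factorization now gives complementary sets $I$ and $J$ such that, up to positive constants and powers of $z$,

$$G_v=W_J,\qquad H=DW_I,\qquad G_c=AW_J.$$

Both $H$ and $G_c$ have nonnegative coefficients. By the claim, $\nu(I)\ge M$ and $\nu(J)\ge M$. These sum to $2M$, so $I$ and $J$ form a partition. ∎
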